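\documentclass[12pt]{article}

\usepackage[utf8]{inputenc}
\usepackage[a4paper,width=150mm,top=25mm,bottom=25mm]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage[shortlabels]{enumitem}
\usepackage[hidelinks]{hyperref}

\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem*{thm}{Main Theorem}
\newtheorem*{theorem*}{Theorem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem*{results}{Main results}
\newtheorem*{outline}{Outline of the paper}
\theoremstyle{remark}
\newtheorem*{setup}{Set-up}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\CP}{\mathbb{P}}
\newcommand{\Sch}{\mathbb{S}}
\newcommand{\cO}{\mathcal{O}}
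\newcommand{\cE}{\mathcal{E}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\db}{\bar{\partial}}
\newcommand{\Mss}{M^{\mu ss}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Pf}{Pf}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Sp}{Sp}

\begin{document}

\title{Residues of rank two sheaves and limits of vector bundles}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We attach a secondary characteristic class to every isolated singularity of a rank two reflexive sheaf in dimension four, and show that it vanishes if the singularity is a limit of vector bundles. This constrains the closure of the locally free locus in the moduli space of slope-semistable sheaves. It also gives every rank two bundle on $\CP^3$ a canonical quadratic line complex, which obstructs both extending the bundle to $\CP^4$ and deforming it to a split bundle. We prove that the obstruction is non-zero for all stable bundles with a $\C^*$-symmetry. For the bundles with $c_1=-1$, $c_2=4$ defined by two skew double lines it is the only obstruction, and its vanishing singles out the Horrocks--Mumford bundle.
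\end{abstract}

\section{Introduction}

Much of the interest in slope-semistable sheaves comes from their role as limits of vector bundles. Over a surface, Jun Li \cite{Li} compared their moduli space $\Mss$ with the Donaldson--Uhlenbeck compactification. In higher dimensions $\Mss$ was constructed by Greb and Toma \cite{GT} for torsion-free sheaves and by Pavel \cite{Pavel} for pure sheaves. A point of $\Mss$ determines a reflexive sheaf and a cycle of codimension two. These match the singular connection and the blow-up locus of a limit of Hermitian Yang--Mills (HYM) connections (see \cite{Tian,GSTW}). The constructions do not tell us which points really are limits of bundles. In particular, they leave open which singularities the reflexive sheaf can acquire away from the blow-up locus.

This is a local question. Let $E$ be a holomorphic bundle of rank two on a punctured neighbourhood of a point $x$ in a complex fourfold. We call $E$ \emph{smoothable} at $x$ if, for a small polydisc $P\ni x$ and a disc $S\ni 0$, it extends from $(P\setminus\{x\})\times\{0\}$ to a bundle on $(P\times S)\setminus\{(x,0)\}$. The question contains a classical one, since the cone over a bundle on $\CP^3$ is smoothable whenever the bundle extends to $\CP^4$. Thus the Horrocks--Mumford bundle \cite{HM} produces smoothable singularities which are not removable. A related question of Koll\'ar and Peskine asks whether a smooth limit of complete intersection curves in $\CP^3$ is a complete intersection, or equivalently whether a locally free limit of split rank two bundles on $\CP^3$ is split (see \cite{SKumar}). In positive characteristic the answer is negative \cite{Kumar,KPR}.

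Topology says little here. A rank two bundle on $S^7$ is classified by an element of $\pi_6(U(2))=\Z/12$, which is killed by a suitable finite pull-back. The same happens to the Atiyah--Rees invariant \cite{AR} on $\CP^3$. There are also infinitesimal obstructions, but each of them depends on the choice of an extension to the previous order. In this paper we construct an obstruction which depends on no choices and varies holomorphically with the sheaf.

\begin{results}
For a complex manifold $X$ we set
\[
\Sch_X\coloneqq S^2(\Lambda^2\Omega_X)/\Lambda^4\Omega_X .
\]
This is the Schur functor of $\Omega_X$ for the partition $(2,2)$. Its fibre $\Sch_0$ at the origin of $\C^4$ is the $20$-dimensional space of quadrics in the Pl\"ucker coordinates, modulo the Pl\"ucker relation.

\begin{thm}
To every rank two bundle $E$ on a punctured neighbourhood of a point $x$ in a complex fourfold $X$ one can attach a local cohomology class
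\[
\Psi_x(E)\in H^4_{\{x\}}(X,\Sch_X)
\]
with the following properties:
\begin{enumerate}[(1),nosep]
\item It commutes with pull-back by finite maps of germs.
\item If $E$ is smoothable at $x$, then $\Psi_x(E)=0$.
\item When a singularity breaks up in a family, the sum of the residues of these classes, taken in fixed coordinates, depends holomorphically on the parameter.
\item Let $E$ be an algebraic bundle on $\C^4\setminus\{0\}$, equivariant for a linear action of a torus $T$ which has a cocharacter with positive weights. If the quadratic form $c_1^T(E)^2-4c_2^T(E)$ has rank at least two, then $\Psi_0(E)\neq0$.
\end{enumerate}
\end{thm}

Note that (2) and (4) exclude all smoothings, whether or not they respect the torus action. We give three applications.

\begin{enumerate}[wide,labelwidth=!]
\item Consider a stable rank two sheaf on a fourfold whose point in $\Mss$ is a limit of vector bundles. Then $\Psi$ vanishes at every isolated singularity of its reflexive hull which lies outside the codimension two cycle. In higher dimensions the same holds on four-dimensional slices (see Corollary~\ref{cor:moduli}).

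\item Applied to cones, the construction gives an invariant of bundles on $\CP^3$.

\begin{theorem*}
Every rank two bundle $E$ on $\CP^3$ determines an element $\rho(E)\in\Sch_0$, which is $\SL_4$-equivariant and holomorphic in families. It vanishes if $E$ extends to $\CP^4$ or is a limit of split bundles. It is non-zero if $c_1^2<4c_2$ and the projective transforms of $E$ specialize to a bundle with a $\C^*$-symmetry.
\end{theorem*}

This is Theorem~\ref{thm:P3}. The last assertion applies to all stable $\C^*$-invariant bundles, with no restriction on their Chern classes. Moreover, no singularity having such a bundle as its tangent cone is smoothable. In this respect $\rho$ resembles the Futaki invariant \cite{Futaki}.

\item The obstruction can be complete. We show this for a family with the Chern classes of the Horrocks--Mumford bundle.

\begin{theorem*}
Let $E$ be a bundle on $\CP^3$ obtained by Serre's construction from two skew double lines of genus $-2$. The cone over $E$ is smoothable if and only if $\rho(E)=0$. This happens if and only if, up to a twist and a projectivity, $E$ is the restriction of the Horrocks--Mumford bundle to a coordinate hyperplane.
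\end{theorem*}

Here $\rho(E)$ is a sum of three terms, and for the Horrocks--Mumford bundle they are the three terms of the Pl\"ucker relation (see Theorem~\ref{thm:HM}). The result is in line with the uniqueness theorem of Decker and Schreyer \cite{DS}, which concerns extensions to $\CP^4$ and is not used in the proof.
\end{enumerate}

The construction rests on two known ideas. The first is the Bianchi identity for the Atiyah class \cite{Atiyah}, in the cohomological form emphasized by Kapranov \cite{Kapranov}. The second is Whitehead's integral formula for the Hopf invariant \cite{Whitehead}, of which $\Psi$ is a tensor-valued Dolbeault version. We stress that we do not settle the Koll\'ar--Peskine question. We only obtain a necessary condition on a counterexample. Nor do we claim that the vanishing of $\Psi$ implies smoothability in general.
\end{results}

\begin{outline}
In Section~\ref{sec:prelim} we collect the facts we need about local cohomology, Serre's construction and flat limits of bundles. The secondary class is constructed in Section~\ref{sec:class}. In Section~\ref{sec:residues} we prove parts (1)--(3) of the Main Theorem, deduce the application to $\Mss$, and establish a residue formula on abelian fourfolds. This formula is used in Section~\ref{sec:symmetry} to prove part (4). In Section~\ref{sec:P3} we study bundles on $\CP^3$.
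\end{outline}

\section{Preliminaries}\label{sec:prelim}

This section fixes our conventions. We work over $\C$, and refer to \cite{OSS} for vector bundles on projective spaces and to \cite[Ch.~5]{GH} for residues.

We view an element of $\Sch_{X,x}$ as a function $q(u,v)$ of two tangent vectors, by evaluating a quadratic form at $u\wedge v$. By the first fundamental theorem of invariant theory, the functions so obtained are exactly the polynomials of bidegree $(2,2)$ which are invariant under $\SL_2$ acting on the pair $(u,v)$. A holomorphic map $f:Y\to X$ induces a map $f^*\Sch_X\to\Sch_Y$.

On $\C^4$ we write $p_{ij}=dz_i\wedge dz_j$ and $dz=dz_1\wedge\dots\wedge dz_4$. Then $\Sch_0$ is the space of quadrics in the $p_{ij}$ modulo
\begin{equation}\label{eq:plucker}
p_{12}p_{34}-p_{13}p_{24}+p_{14}p_{23}.
\end{equation}
For a holomorphic $2$-form $\omega$, the symbol $\omega^2$ denotes its symmetric square. Its Pfaffian is defined by $\omega\wedge\omega=2\Pf(\omega)\,dz$.

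\subsection{Punctured polydiscs}

Let $P\subset\C^n$ be an open polydisc centred at $0$, possibly all of $\C^n$. Let $K\subset P$ be a concentric compact polydisc, possibly a point, let $\Sigma\subset P$ be finite, and let $S$ be a disc. Laurent expansion and excision give
\begin{equation}\label{eq:vanishing}
H^q((P\setminus K)\times S,\cO)=0,\qquad H^q(P\setminus\Sigma,\cO)=0\qquad\text{for }0<q<n-1 .
\end{equation}

Now take $n=4$. The group $H^3(P\setminus\{0\},\cO)=H^4_{\{0\}}(P,\cO)$ does not depend on $P$, and consists of Laurent series in which all exponents are negative. Let $[z_1,z_2,z_3,z_4]$ be the class of $1/z_1z_2z_3z_4$, and let $[f_1,f_2,f_3,f_4]$ be its pull-back by a finite germ $f$. The latter is annihilated by the $f_i$ and obeys the usual transformation law. For a $\db$-closed $(0,3)$-form $\psi$ we write $\oint\psi$ for the integral of $\psi\wedge dz$ over a sphere around the origin, normalized so that $\oint[z_1,z_2,z_3,z_4]=1$.

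\subsection{Serre's construction}

Let $U$ be a smooth variety or a complex manifold with $H^1(U,\cO)=H^2(U,\cO)=0$. For instance, $U$ may be the complement of a closed subset of codimension $\geq4$ in an affine space. Let $Z\subset U$ be a local complete intersection of codimension two, and let $e$ be a generating section of $\mathcal{E}xt^2(\cO_Z,\cO_U)$. These data determine a rank two bundle and an extension
\[
0\to\cO_U\to E(Z,e)\to\mathcal I_Z\to0 .
\]
The construction commutes with pull-back by maps for which the preimage of $Z$ has codimension two. Multiplying $e$ by a non-zero constant does not change the bundle. We regard $e$ as a local cohomology class along $Z$, so that $[f,g]=1/fg$ is a generator when $Z=V(f,g)$.

The \emph{cone} over a bundle on $\CP^3$ is its pull-back to $\C^4\setminus\{0\}$. If the bundle has a section vanishing on a curve, its cone is $E(Z,e)$, where $Z$ is the punctured cone over the curve and $e$ is homogeneous.

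For a constant symplectic form $\omega$ on $\C^4$, let $N_\omega$ be the cohomology of the monad
\[
\cO\xrightarrow{\ z\ }\cO^{\oplus4}\xrightarrow{\ \omega(z,-)\ }\cO
\]
on $\C^4\setminus\{0\}$. This is the cone over a null correlation bundle.

\begin{lemma}\label{lem:null}
On $\C^4\setminus\{0\}$ the following hold:
\begin{enumerate}[(i),nosep]
\item If $Z=V(z_1,z_2)\sqcup V(z_3,z_4)$ and $e=[z_1,z_2]+[z_3,z_4]$, then $E(Z,e)\cong N_\omega$ with $\omega=p_{12}+\varepsilon p_{34}$ for some constant $\varepsilon\neq0$.
\item If $Z$ has ideal $(z_1,z_2)^2+(z_1z_3+z_2z_4)$ and $e=\dfrac{z_4}{z_1^2z_2}-\dfrac{z_3}{z_1z_2^2}$, then $E(Z,e)\cong N_\omega$ with $\omega=p_{13}+p_{24}$.
\end{enumerate}
\end{lemma}

\begin{proof}
In both cases we get a bundle on $\CP^3$ with $c_1=c_2=2$, which is stable because the curve is not planar. Hence it is a twisted null correlation bundle, and it determines $\omega$ up to a scalar \cite[Ch.~II, \S4.3]{OSS}. So $\omega$ is semi-invariant under every linear group which preserves $Z$ and the line $\C e$.

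In (i) we use $\SL_2\times\SL_2$. In (ii) we use $\GL_2$, acting on $(z_1,z_2)$ and contragrediently on $(z_3,z_4)$. Its semi-invariant forms are the multiples of $p_{12}$, of $p_{34}$ and of $p_{13}+p_{24}$, and only the last is non-degenerate.
\end{proof}

\subsection{Flat limits of bundles}

For a torsion-free sheaf $E_0$ on a smooth variety $X$, let $C(E_0)$ be the codimension two cycle of $E_0^{\vee\vee}/E_0$. The next lemma is a standard argument going back to Horrocks \cite{Horrocks} (see also \cite{Kollar}). It shows that a limit of bundles has no hidden defect in higher codimension.

\begin{lemma}\label{lem:limit}
Let $(S,0)$ be a smooth pointed curve and $\cE$ an $S$-flat coherent sheaf on $X\times S$. Suppose that $\cE$ is locally free over $S\setminus\{0\}$ and that its fibre $E_0$ is torsion-free. If $E_0^{\vee\vee}$ is locally free at a point $y$ outside $C(E_0)$, then $\cE$ is locally free at $(y,0)$.
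\end{lemma}

\begin{proof}
After shrinking $X$, the sheaf $E_0^{\vee\vee}$ is locally free and $Q\coloneqq E_0^{\vee\vee}/E_0$ is supported in codimension $\geq3$. By flatness it is enough to prove $Q=0$.

Suppose not, and let $(R,\fm)$ be the local ring of $X\times S$ at a generic point of the support of $Q$. Let $M$ be the stalk of $\cE$ there and $t$ a parameter of $S$. We have $\dim R\geq4$, and $M$ is locally free on the punctured spectrum. Thus $H^1_\fm(M)$ and $H^2_\fm(M)$ have finite length. On the other hand,
\[
H^0_\fm(M/tM)=0,\qquad H^1_\fm(M/tM)=Q_\fm,\qquad H^2_\fm(M/tM)=0 .
\]
So $t$ is injective on $H^1_\fm(M)$ and surjective on $H^2_\fm(M)$, and both groups vanish. This forces $Q_\fm=0$, a contradiction.
\end{proof}

\section{A secondary Atiyah class}\label{sec:class}

Here we construct the class $\Psi$ on a manifold of any dimension. It compares two different reasons for the vanishing of one product of Atiyah classes.

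\begin{setup}
Let $E$ be a rank two bundle on a complex manifold $X$, and $\fg$ its bundle of traceless endomorphisms. Let $\alpha\in A^{0,1}(\Omega_X\otimes\fg)$ represent the traceless part of the Atiyah class. For tangent vectors $u,v$ of type $(1,0)$ put
\[
c_{uv}\coloneqq\tr(\alpha_u\alpha_v),\qquad b_{uv}\coloneqq\alpha_u\alpha_v+\alpha_v\alpha_u ,
\]
where products combine composition with the wedge product of $(0,*)$-forms.
\end{setup}

Since $\alpha_u$ is odd, $c$ is skew-symmetric and $b$ is traceless. Thus we have $\db$-closed forms
\[
c\in A^{0,2}(\Lambda^2\Omega_X),\qquad b\in A^{0,2}(S^2\Omega_X\otimes\fg).
\]
Up to a non-zero universal factor, $c$ represents the discriminant $\Delta(E)\coloneqq c_1^2-4c_2$ in $H^2(X,\Omega^2_X)$ (cf.~\cite{Atiyah}).

For forms $\eta,\eta'$ with values in $\Lambda^2\Omega_X$ and forms $g,h$ with values in $S^2\Omega_X\otimes\fg$, define
\begin{align*}
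(\eta\cdot\eta')(u,v)&\coloneqq\eta_{uv}\wedge\eta'_{uv},\\
\langle g,h\rangle(u,v)&\coloneqq\tfrac1{12}\tr\bigl(g_{uu}h_{vv}+g_{vv}h_{uu}-2g_{uv}h_{uv}\bigr).
\end{align*}
Both expressions are $\SL_2$-invariant in $(u,v)$, so they are forms with values in $\Sch_X$. The following identity is the only place in this section where the rank matters.

\begin{lemma}\label{lem:gram}
We have $\langle b,b\rangle=c\cdot c$.
\end{lemma}

\begin{proof}
At a point, write $\alpha_u=\sum\xi_j\sigma_j$ and $\alpha_v=\sum\zeta_j\sigma_j$, where $\sigma_1,\sigma_2,\sigma_3$ are the Pauli matrices and $\xi_j,\zeta_j$ are odd. Set $D\coloneqq\sum_{j<k}\xi_j\xi_k\zeta_j\zeta_k$. Then $c_{uv}=2\sum\xi_j\zeta_j$, and so $c_{uv}^2=-8D$. Summing over the cyclic permutations $(j,k,l)$ of $(1,2,3)$, we also have
\[
b_{uu}=4i\sum\xi_j\xi_k\sigma_l,\quad
b_{vv}=4i\sum\zeta_j\zeta_k\sigma_l,\quad
b_{uv}=2i\sum(\xi_j\zeta_k-\xi_k\zeta_j)\sigma_l .
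\]
Since $(\xi_j\zeta_k-\xi_k\zeta_j)^2=-2\xi_j\xi_k\zeta_j\zeta_k$, this gives $\tr(b_{uu}b_{vv})=-32D$ and $\tr(b_{uv}^2)=16D$. Therefore $\langle b,b\rangle(u,v)=\frac1{12}(-64D-32D)=-8D$.
\end{proof}

\begin{definition}\label{def:Psi}
We say that $E$ is \emph{square-zero} if $c$ and $b$ are both $\db$-exact. In this case, choose $\eta$ and $\gamma$ with $\db\eta=c$ and $\db\gamma=b$. By Lemma~\ref{lem:gram} the form
\[
\psi\coloneqq\eta\cdot c-\langle\gamma,b\rangle
\]
is $\db$-closed. We denote its class by $\Psi(E)\in H^3(X,\Sch_X)$.
\end{definition}

Unlike a general Massey product, this class has no indeterminacy.

\begin{prop}\label{prop:natural}
The class $\Psi(E)$ is independent of $\alpha$, $\eta$ and $\gamma$. If $f:Y\to X$ is any holomorphic map, then $f^*E$ is square-zero and $\Psi(f^*E)=f^*\Psi(E)$.
\end{prop}

\begin{proof}
Adding closed forms $\eta'$ and $\gamma'$ to $\eta$ and $\gamma$ changes $\psi$ by
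\[
\eta'\cdot c-\langle\gamma',b\rangle=\db\bigl(\langle\gamma',\gamma\rangle-\eta'\cdot\eta\bigr).
\]

Next let $\alpha+\db a$ be another representative of the Atiyah class. Tensor all the Dolbeault complexes with the polynomial de Rham algebra $\C[s,ds]$, and let $\delta$ be the total differential. The evaluations at $s=0$ and $s=1$ are multiplicative, and they induce one and the same isomorphism in cohomology. The element $\tilde\alpha\coloneqq\alpha+\delta(sa)$ is closed of degree one. The associated elements $\tilde c$ and $\tilde b$ are exact, since their values at $s=0$ are. Lemma~\ref{lem:gram} holds over any graded-commutative algebra, so Definition~\ref{def:Psi} produces a closed element $\tilde\psi$. Its values at $s=0$ and $s=1$ are cohomologous, and they compute $\Psi$ from $\alpha$ and from $\alpha+\db a$ respectively.

Finally, the pull-back of $\alpha$ represents the traceless Atiyah class of $f^*E$. The pull-backs of $\eta$ and $\gamma$ are then primitives of the corresponding forms, which proves the last assertion.
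\end{proof}

On a flat manifold, one of the two conditions in Definition~\ref{def:Psi} is a consequence of the Bianchi identity (cf.~\cite{Kapranov}).

\begin{lemma}\label{lem:bianchi}
If $X$ is open in $\C^n$ or in a complex torus, then $b$ is exact. If moreover $H^2(X,\cO)=0$, then every rank two bundle on $X$ is square-zero.
\end{lemma}

\begin{proof}
Choose a smooth connection $\nabla$ on $E$ with $(0,1)$-part $\db$, and let $u,v$ be constant vector fields. In a holomorphic frame we have $\nabla_u=\partial_u+A_u$, and we may take for $\alpha_u$ the traceless part of $\db A_u$. Let $\nabla_u$ act on the coefficients of forms with respect to the $d\bar z_j$. Then $\nabla_u\alpha_v=\partial_u\alpha_v+[A_u,\alpha_v]$ is globally defined, and
\[
\db(\nabla_u\alpha_v)=\alpha_u\alpha_v+\alpha_v\alpha_u=b_{uv}.
\]
So we can take $\gamma_{uv}=\frac12(\nabla_u\alpha_v+\nabla_v\alpha_u)$. The second assertion follows because $\Lambda^2\Omega_X$ is trivial.
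\end{proof}

\section{Residues of isolated singularities}\label{sec:residues}

We now specialize to dimension four. We first prove that $\Psi$ obstructs smoothing, and then compute the sum of its residues on an abelian fourfold.

\subsection{The obstruction to smoothing}

Let $E$ be a rank two bundle on a punctured neighbourhood of a point $x$ in a fourfold $X$, and let $P$ be a small coordinate polydisc around $x$. By \eqref{eq:vanishing} and Lemma~\ref{lem:bianchi}, the restriction of $E$ to $P\setminus\{x\}$ is square-zero. We define
\[
\Psi_x(E)\coloneqq\Psi(E|_{P\setminus\{x\}})\in H^3(P\setminus\{x\},\Sch_X)=H^4_{\{x\}}(X,\Sch_X).
\]
By Proposition~\ref{prop:natural} this is independent of $P$ and commutes with finite maps of germs. This proves part (1) of the Main Theorem. Once coordinates are chosen, we also have the \emph{residue}
\[
\rho_x(E)\coloneqq\oint\Psi_x(E)\in\Sch_0 .
\]

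\begin{theorem}\label{thm:smoothable}
If $E$ is smoothable at $x$, then $\Psi_x(E)=0$.
\end{theorem}

\begin{proof}
Let $\cE$ be an extension of $E$ to $U\coloneqq(P\times S)\setminus\{(x,0)\}$. This is a punctured polydisc of dimension five, so $H^2(U,\cO)=H^3(U,\cO)=0$. The first vanishing shows that $\Psi(\cE)$ is defined, and the second that it is zero. Now restrict to $(P\setminus\{x\})\times\{0\}$ and apply Proposition~\ref{prop:natural}.
\end{proof}

This is part (2) of the Main Theorem. The precise form of part (3) is as follows.

\begin{prop}\label{prop:conservation}
Let $K\subset P\subset\C^4$ be as in \eqref{eq:vanishing}, with $K$ contained in an open ball $B$ whose closure lies in $P$. Let $\cE$ be a rank two bundle on $(P\setminus K)\times S$, with fibres $E_s$. Then
\[
r(s)\coloneqq\oint_{\partial B}\Psi(E_s)
\]
is a holomorphic function of $s\in S$. If $E_s$ extends to a bundle on $P\setminus\Sigma$ with $\Sigma\subset K$ finite, then $r(s)=\sum_{x\in\Sigma}\rho_x(E_s)$.
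\end{prop}

\begin{proof}
By \eqref{eq:vanishing} and Lemma~\ref{lem:bianchi}, the bundle $\cE$ is square-zero. A representative $\psi$ of $\Psi(\cE)$ restricts to a representative of each $\Psi(E_s)$. For constant $u,v\in\C^4$, the form $\psi(u,v)\wedge dz\wedge ds$ is $d$-closed. Integrating it over $\partial B$ shows that $r(s)(u,v)\,ds$ is closed, so $r$ is holomorphic.

For the second assertion, the extension of $E_s$ is square-zero on $P\setminus\Sigma$, again by \eqref{eq:vanishing}. It remains to apply Stokes' theorem to a representative of its class $\Psi$.
\end{proof}

The residue can be read off from a locally free tangent cone, in the algebraic sense used by Chen and Sun \cite{CS}. For a rank two bundle $F$ on $\CP^3$, we write $\rho(F)$ for the residue of the cone over $F$ at its vertex.

\begin{cor}\label{cor:tangent}
Suppose that $E$ extends to a bundle on the blow-up of $P$ at $x$, and let $F$ be the restriction of this extension to the exceptional $\CP^3$. Then $\rho_x(E)=\rho(F)$.
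\end{cor}

\begin{proof}
Take $x=0$, and pull the extension back by $(z,s)\mapsto(sz,[z])$, where $z\in P\setminus\{0\}$ and $|s|<1$. The fibre at $s=0$ is the cone over $F$. The other fibres are pull-backs of $E$ by homotheties. Their residue is $\rho_x(E)$, because homotheties act with weight four both on $\Sch_0$ and on $dz$. Now use Proposition~\ref{prop:conservation}.
\end{proof}

We can now state the consequence for the moduli space $\Mss$ of \cite{Pavel}.

\begin{cor}\label{cor:moduli}
Let $X$ be a polarized smooth projective variety of dimension $\geq4$. Let $E$ be a slope-stable torsion-free sheaf of rank two whose point in $\Mss$ lies in the closure of the set of points defined by vector bundles. Let $x$ be a point outside $C(E)$, and $Y$ a smooth four-dimensional germ through $x$ such that $E^{\vee\vee}$ is locally free along $Y\setminus\{x\}$. Then
\[
\Psi_x(E^{\vee\vee}|_{Y\setminus\{x\}})=0 .
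\]
\end{cor}

\begin{proof}
The points defined by vector bundles form a constructible set. Hence the point of $E$ lies on a curve in $\Mss$ whose general point is of this kind. After a finite base change, an open part of this curve carries a family of semistable bundles. By Langton's theorem \cite{Langton} we obtain a family $\cE$ as in Lemma~\ref{lem:limit}, where $E_0$ is semistable and defines the same point of $\Mss$ as $E$.

By \cite[Cor.~6.1]{Pavel}, a Jordan--H\"older graduation of $E_0$ has the same reflexive hull and the same cycle as $E$. As $E^{\vee\vee}$ is stable, this graduation is $E_0$ itself. Shrink $Y$ so that it avoids $C(E)$. By Lemma~\ref{lem:limit}, the sheaf $\cE$ is locally free along $(Y\times S)\setminus\{(x,0)\}$, and on $(Y\setminus\{x\})\times\{0\}$ it restricts to $E^{\vee\vee}$. We conclude by Theorem~\ref{thm:smoothable}.
\end{proof}

\subsection{A residue formula on abelian fourfolds}

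On an abelian variety we use flat coordinates, and identify cohomology classes with translation-invariant forms.

\begin{theorem}\label{thm:residue}
There is a universal constant $\kappa_0\neq0$ with the following property. Let $E$ be a coherent sheaf on an abelian fourfold $A$ which is locally free of rank two outside a finite set $\Sigma$. Then for all constant vector fields $u,v$ of type $(1,0)$,
\[
\sum_{x\in\Sigma}\rho_x(E)(u,v)=\kappa_0\int_A\bigl(\iota_v\iota_u\Delta(E)\bigr)\wedge\bigl(\iota_v\iota_u\Delta(E)\bigr)\wedge dz .
\]
\end{theorem}

\begin{proof}
Choose a locally free resolution of $E$ and restrict it to $A\setminus\Sigma$. The Chern character in Hodge cohomology is additive, so on $A\setminus\Sigma$ we have $c=c_0+\db\eta$, where $c_0$ is a fixed non-zero multiple of the invariant form $\Delta(E)$. By Lemma~\ref{lem:bianchi} we also have $b=\db\gamma$. Put
\[
\theta\coloneqq\eta\cdot(c+c_0)-\langle\gamma,b\rangle .
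\]
Lemma~\ref{lem:gram} gives $\db\theta=-c_0\cdot c_0$.

Near a point $x\in\Sigma$, write $c_0=\db\eta_0$ with $\eta_0$ smooth across $x$. Then $\Psi_x(E)$ is represented by
\[
(\eta+\eta_0)\cdot c-\langle\gamma,b\rangle=\theta+\eta_0\cdot c_0-\db(\eta_0\cdot\eta).
\]
Take small balls $B_x$ around the points of $\Sigma$. Stokes' theorem, applied to these balls and to their complement, yields
\[
\int_A(c_0\cdot c_0)\wedge dz=\sum_{x\in\Sigma}\int_{\partial B_x}(\theta+\eta_0\cdot c_0)\wedge dz .
\]
This is the required formula.
\end{proof}

\section{Singularities with a torus action}\label{sec:symmetry}

The aim of this section is to show that $\Psi$ does not vanish. We avoid any local integration by transplanting the singularity to an abelian fourfold, where Theorem~\ref{thm:residue} applies.

\begin{setup}
An algebraic torus $T$ acts diagonally on $\C^4$, and some cocharacter of $T$ has only positive weights. Let $E$ be a $T$-equivariant algebraic bundle of rank two on $\C^4\setminus\{0\}$.
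\end{setup}

Since $H^4_T(\C^4\setminus\{0\},\Q)=H^4(BT,\Q)$, the class
\[
\Delta_T(E)\coloneqq c_1^T(E)^2-4c_2^T(E)
\]
is a quadratic form on the cocharacters of $T$.

\begin{theorem}\label{thm:torus}
If $\Delta_T(E)$ has rank at least two, then $\Psi_0(E)\neq0$. In particular $E$ is not smoothable.
\end{theorem}

\begin{proof}
The cocharacters with positive weights are Zariski dense. So there are two cocharacters, the first with positive weights, which span a plane on which $\Delta_T(E)$ is non-degenerate. We may therefore assume that $T=(\C^*)^2$ acts with weights $(m_a,n_a)$, where $m_a>0$ for $a=1,\dots,4$, and that the matrix $(g_{ij})$ of $\Delta_T(E)$ is invertible.

Let $A$ be the fourth power of an elliptic curve, and $H_a$ the pull-back of a line bundle of degree one from the $a$-th factor. Put
\[
L_1\coloneqq(H_1\otimes H_2\otimes H_3\otimes H_4)^{k},\qquad L_2\coloneqq H_1\otimes H_3 .
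\]
For $k\gg0$ the four bundles $L_1^{m_a}\otimes L_2^{n_a}$ are very ample. General sections $f_1,\dots,f_4$ of them vanish transversally on a finite set $\Sigma$. These sections define an equivariant map to $\C^4$ from the $T$-torsor associated with $(L_1,L_2)$. Pulling back $E$ and descending, we get a bundle on $A\setminus\Sigma$, which we extend to a coherent sheaf $E_A$ on $A$. It has two properties:
\begin{enumerate}[(i),nosep]
\item Near each $x\in\Sigma$, it is the pull-back of $E$ by a local biholomorphism.
\item With $\lambda_i\coloneqq c_1(L_i)$, we have $\Delta(E_A)=\sum g_{ij}\lambda_i\lambda_j$ in $H^4(A,\Q)=H^4(A\setminus\Sigma,\Q)$.
\end{enumerate}

Take $u=\partial_1+\partial_2$ and $v=\partial_3+\partial_4$, and set $\xi_i\coloneqq\iota_u\lambda_i$ and $\zeta_i\coloneqq\iota_v\lambda_i$. Up to non-zero factors, the forms $\xi_1,\xi_2,\zeta_1,\zeta_2$ are
\[
d\bar z_1+d\bar z_2,\qquad d\bar z_1,\qquad d\bar z_3+d\bar z_4,\qquad d\bar z_3,
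\]
so they are linearly independent. By (ii) we have $\iota_v\iota_u\Delta(E_A)=-2\sum g_{ij}\,\xi_i\wedge\zeta_j$. The square of this form is
\[
-8\det(g_{ij})\,\xi_1\wedge\xi_2\wedge\zeta_1\wedge\zeta_2\neq0 .
\]
By Theorem~\ref{thm:residue}, $\Psi_x(E_A)\neq0$ for some $x\in\Sigma$. Then $\Psi_0(E)\neq0$ by (i).
\end{proof}

The proof of the Main Theorem is now complete. For cones, the class carries no more information than its residue.

\begin{lemma}\label{lem:cone}
If $E$ is the cone over a rank two bundle $F$ on $\CP^3$, then
\[
\Psi_0(E)=\rho(F)\,[z_1,z_2,z_3,z_4].
\]
\end{lemma}

\begin{proof}
By naturality, $\Psi_0(E)$ is invariant under homotheties. These act on $\Sch_0$ with weight four. The only Laurent monomial of degree $-4$ with four negative exponents is $1/z_1z_2z_3z_4$.
\end{proof}

We can now compute the class of the simplest singularity.

\begin{prop}\label{prop:null}
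There is a constant $\kappa\neq0$ such that for every constant symplectic form $\omega$ and every finite germ $f:(\C^4,0)\to(\C^4,0)$,
\[
\Psi_0(f^*N_\omega)=\frac{\kappa}{\Pf(\omega)}\,(f^*\omega)^2\,[f_1,f_2,f_3,f_4].
\]
\end{prop}

\begin{proof}
By naturality and the transformation law, we may take $f$ to be the identity and $\omega=p_{12}+p_{34}$. The residue $\rho_0(N_\omega)$ is invariant under $\Sp_4$. As a representation of this group, $\Sch_0$ is a sum of irreducibles of dimensions $14$, $5$ and $1$, and the last is spanned by $\omega^2$. In view of Lemma~\ref{lem:cone}, the formula holds for some constant $\kappa$.

The monad defining $N_\omega$ is equivariant for a maximal torus $T$ of the group of symplectic similitudes. Write the weights of $T$ on $\C^4$ as $m\pm w_1$ and $m\pm w_2$. Then the outer terms of the monad have weights $0$ and $2m$, and
\[
\Delta_T(N_\omega)=4\,\mathrm{ch}_2^T-(c_1^T)^2=4(w_1^2+w_2^2-m^2).
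\]
This form has rank three, so $\kappa\neq0$ by Theorem~\ref{thm:torus}.
\end{proof}

\section{Rank two bundles on $\CP^3$}\label{sec:P3}

In this last section we study the invariant $\rho$ on $\CP^3$. Since $\cO(1)$ pulls back to the trivial bundle on $\C^4\setminus\{0\}$, it is unchanged by twists.

\subsection{Extensions and limits}

\begin{theorem}\label{thm:P3}
The invariant $\rho$ is $\SL_4$-equivariant and holomorphic in families over a disc. Let $E$ be a rank two bundle on $\CP^3$.
\begin{enumerate}[(1),nosep]
\item If $E$ is pulled back from a bundle on $\CP^4$, or is a limit of such pull-backs, then $\rho(E)=0$. In particular this holds for limits of split bundles.
\item Suppose that $c_1(E)^2<4c_2(E)$. Suppose also that there is a family $(E_s)$ of bundles over a disc such that $E_s$ is a projective transform of $E$ for $s\neq0$, and $E_0$ is equivariant for a non-trivial action of $\C^*$ on $\CP^3$. Then $\rho(E)\neq0$.
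\end{enumerate}
In case (2), no singularity having $E$ as a tangent cone, in the sense of Corollary~\ref{cor:tangent}, is smoothable.
\end{theorem}

\begin{proof}
Equivariance and holomorphy follow from Propositions~\ref{prop:natural} and~\ref{prop:conservation}.

For (1), the class $\Psi$ of any rank two bundle on $\C^5\setminus\{0\}$ is defined and is zero, by \eqref{eq:vanishing}. A non-constant morphism $\CP^3\to\CP^4$ lifts to the punctured cones. So $\rho$ vanishes on pull-backs, and by continuity on their limits.

For (2), it is enough to show $\rho(E_0)\neq0$. Lift the action to $\C^4$, with weights $n_1,\dots,n_4$ not all equal. The cone over $E_0$ is then equivariant for $T=(\C^*)^2$ acting with weights $(1,n_a)$. On the cocharacter $(1,0)$, the form $\Delta_T$ takes the value $c_1^2-4c_2<0$. The cocharacter $(-n_a,1)$ fixes a non-zero vector. If it acts on the fibre there with weights $w$ and $w'$, then
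\[
\Delta_T(-n_a,1)=(w-w')^2\geq0 .
\]
Were $\Delta_T$ of rank one, it would be negative semidefinite. It would then vanish on two independent cocharacters $(-n_a,1)$, which is absurd. So $\Delta_T$ has rank two, and we apply Theorem~\ref{thm:torus} and Lemma~\ref{lem:cone}.

The last assertion follows from Corollary~\ref{cor:tangent} and Theorem~\ref{thm:smoothable}.
\end{proof}

\begin{remark}
\begin{enumerate}[wide,labelwidth=!,nosep]
\item Stable rank two bundles on $\CP^3$ satisfy $c_1^2<4c_2$ (cf.~\cite{Hartshorne}). So (2) applies to every stable bundle which is equivariant for a non-trivial diagonal $\C^*$-action. It also applies to the pull-back of such a bundle by $z_a\mapsto z_a^{6}$. The cone over the pull-back is topologically trivial, because $12$ divides $6^4$.

\item Theorem~\ref{thm:torus} also handles unstable bundles, which are the ones relevant to the Koll\'ar--Peskine question. For $k\geq2$, let $Z$ have ideal $(z_1z_4-z_2z_3)+(z_1,z_2)^k$, and take the generator
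\[
e=\sum_{i=0}^{k-1}\frac{z_3^{i}z_4^{k-1-i}}{z_1^{i+1}z_2^{k-i}} .
\]
For the torus with weights $(m,m,n,n)$ we get $\Delta_T=((k+1)m-(k-1)n)^2-4km^2$, which has rank two. Take $k=9$ and pull $E(Z,e)$ back by $(z_1,z_2,z_3^2,z_4^2)$. After a twist, the result is a bundle on $\CP^3$ with $c_1=c_2=0$ and $\rho\neq0$. It is therefore not a limit of trivial bundles.
\end{enumerate}
\end{remark}

Proposition~\ref{prop:conservation} allows us to compute $\rho$ also when there is no symmetry. The method is to pull the components of a cone apart.

\begin{prop}\label{prop:lines}
Suppose that a rank two bundle $E$ on $\CP^3$ has a section whose zero scheme consists of $k\geq2$ disjoint lines contained in a linear line complex. Then $\rho(E)\neq0$.
\end{prop}

\begin{proof}
The cone over $E$ is $E(Z,e)$ with $e=\sum[f_i,g_i]$ for linear forms $f_i,g_i$. By assumption, the forms $\pi_i\coloneqq df_i\wedge dg_i$ span a subspace $W$ of dimension at most five.

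Translate the $i$-th plane by $sv_i$, where the vectors $v_i$ are general. For $s\neq0$ the planes meet in pairs at $\binom k2$ distinct points. These points sweep out a union of lines in $\C^4\times\C$, and Serre's construction on the complement gives a family of bundles. By Lemma~\ref{lem:null}(i), each singular point is of type $N_{\omega_{ij}}$ with $\omega_{ij}\in W$. Propositions~\ref{prop:conservation} and~\ref{prop:null} show that $\rho(E)$ is the class of the quadric
\[
q\coloneqq\kappa\sum_{i<j}\omega_{ij}^2/\Pf(\omega_{ij})\in S^2W .
\]
The linear form defined by $\omega^2\mapsto\Pf(\omega)$ takes the value $\kappa\binom k2$ on $q$, so $q\neq0$. As $q$ has rank at most five, it is not a multiple of \eqref{eq:plucker}.
\end{proof}

\subsection{Two double lines and the Horrocks--Mumford bundle}

A double structure of genus $-2$ on the line $z_1=z_2=0$ has ideal
\[
(z_1,z_2)^2+(z_1Q_1+z_2Q_2),
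\]
where $Q_1,Q_2$ are coprime quadratic forms in $z_3,z_4$ (see \cite{Migliore}). Its dualizing sheaf is $\cO(-3)$. Hence two such curves $C_1,C_2$ on skew lines define bundles with $c_1=1$ and $c_2=4$. After a twist these have $c_1=-1$ and $c_2=4$. We first check that the Horrocks--Mumford bundle gives one of them.

\begin{lemma}\label{lem:HM}
Let $F$ be the Horrocks--Mumford bundle, with $c_1=5$ and $c_2=10$, and let $H=\{x_0=0\}\subset\CP^4$. Then $F(-2)|_H$ has a section vanishing on two skew double lines of genus $-2$.
\end{lemma}

\begin{proof}
We use the following facts from \cite{HM}. Let $V$ have basis $(e_j)_{j\in\Z/5}$ and dual basis $(x_j)$. The bundle $F$ is the cohomology of a monad
\[
V\otimes\cO(2)\to\Lambda^2T_{\CP^4}\oplus\Lambda^2T_{\CP^4}\to V^*\otimes\cO(3).
\]
The first map sends $e_j$ to $(e_{j+2}\wedge e_{j+3},\,e_{j+1}\wedge e_{j+4})$. The second is its transpose for the wedge pairing between the two summands. Moreover $H^0(F(-1))=0$, and $F$ is invariant under the projectivities $e_j\mapsto\zeta^je_j$ and $e_j\mapsto e_{2j}$, where $\zeta$ is a primitive fifth root of unity.

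The monad gives $H^1(F(-4))=0$ and $H^1(F(-3))=V^*$. It also presents $H^1(F(-2))$ as the cokernel of $\Lambda^2V\oplus\Lambda^2V\to V^*\otimes V^*$. The product $e_2\wedge e_3\wedge e_{j+1}\wedge e_{j+4}$ is non-zero only for $j=0$. So $(e_2\wedge e_3,0)$ maps to $\pm x_0\otimes x_0$, and multiplication by $x_0$ on $H^1(F(-3))$ is not injective. It follows that
\[
H^0(F(-2)|_H)\neq0,\qquad H^0(F(-3)|_H)=0 .
\]
Thus a non-zero section of $F(-2)|_H$ vanishes on a curve $C$ of degree four with $\det N_C=\cO_C(1)$. This curve is not planar, since a plane quartic has $\det N_C=\cO_C(5)$. The wedge product with an independent section would be a non-zero linear form vanishing on $C$. Hence the section is unique up to a scalar, and $C$ is invariant under the two projectivities.

Suppose that $C$ is generically reduced along a component $D$. Then the map $T_H(-1)|_D\to N_C(-1)|_D$ is generically surjective. Its source is globally generated, so $\det(N_C(-1)|_D)=\cO_D(-1)$ has a non-zero section, which is impossible. Therefore $C_{\mathrm{red}}$ has degree at most two. The two projectivities have no common invariant proper linear subspace in $H$, so $C_{\mathrm{red}}$ spans $H$. We conclude that $C$ consists of two skew double lines. They have genus $-2$ because $\omega_C=\cO_C(-3)$.
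\end{proof}

\begin{theorem}\label{thm:HM}
Let $E$ be a rank two bundle on $\CP^3$ with a section vanishing on two skew double lines of genus $-2$. The following are equivalent:
\begin{enumerate}[(a),nosep]
\item $E$ extends to a vector bundle on $\CP^4$;
\item the cone over $E$ is smoothable;
\item $\rho(E)=0$;
\item $E$ is projectively equivalent to the bundle $F(-2)|_H$ of Lemma~\ref{lem:HM}.
\end{enumerate}
\end{theorem}

\begin{proof}
The implications (d)$\Rightarrow$(a)$\Rightarrow$(b) are clear, and (b)$\Rightarrow$(c) is Theorem~\ref{thm:smoothable}. We will show that all bundles satisfying (c) are projectively equivalent. Since $F(-2)|_H$ is one of them, this gives (c)$\Rightarrow$(d).

\emph{Step 1: normal forms.}
Write the cone over $E$ as $E(Z_1\cup Z_2,e_1+e_2)$, with $Z_1$ supported on $z_1=z_2=0$ and $Z_2$ on $z_3=z_4=0$. A base-point-free pencil of binary quadratic forms is spanned by two squares. So after linear changes of $(z_1,z_2)$ and of $(z_3,z_4)$, the cubic equation of $Z_1$ is $z_1z_3^2+z_2z_4^2$. Then $e_1$ is a non-zero multiple of
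\[
\frac{z_4^2+\ell z_1}{z_1^2z_2}-\frac{z_3^2}{z_1z_2^2},\qquad\ell=2(\lambda_1z_3+\lambda_2z_4),
\]
for some constants $\lambda_1,\lambda_2$. Indeed, these classes are generators, and they account for all homogeneous generators because $h^0(\cO_{C_1})=3$.

In the same way, $(Z_2,e_2)$ has this normal form in coordinates $(z_3',z_4',z_2',z_1')$, with a linear form $\ell'$ in place of $\ell$. Here $z_1',z_2'$ is a basis of $\langle z_1,z_2\rangle$ and $z_3',z_4'$ is a basis of $\langle z_3,z_4\rangle$. The cubic equation of $Z_2$ is $z_3'z_2'^2+z_4'z_1'^2$. Put $p_{ij}'\coloneqq dz_i'\wedge dz_j'$.

\emph{Step 2: separating the singularity.}
Let $v_i$ be a non-zero vector in the plane supporting $Z_i$, and translate $(Z_i,e_i)$ by $sv_i$. Serre's construction on the complement of three lines in $\C^4\times\C$ gives a family of bundles $E_s$. Its fibre $E_0$ is the cone over $E$. For $s\neq0$ the singular points are $sv_1$, $sv_2$ and the origin. We compute the three residues with Proposition~\ref{prop:null}.

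At $sv_1$, after a translation, $E_s$ is the pull-back of the bundle of Lemma~\ref{lem:null}(ii) by $f=(z_1,z_2,z_3^2,z_4^2+\ell z_1)$. Here $\Pf(\omega)=-1$ and $[f_1,f_2,f_3,f_4]=[z_1,z_2,z_3^2,z_4^2]$. Modulo $z_1$ we have
\[
f^*\omega\equiv2z_3(p_{13}-\lambda_1p_{12})+2z_4(p_{24}-\lambda_2p_{12}).
\]
Hence the residue at $sv_1$ is
\[
-8\kappa\,(p_{13}-\lambda_1p_{12})(p_{24}-\lambda_2p_{12}).
\]
The same computation in the primed coordinates shows that the residue at $sv_2$ is
\[
8\kappa\,\delta\,(p_{23}'-\mu_1p_{34})(p_{14}'-\mu_2p_{34}).
\]
The constant $\delta\neq0$ comes from the change of volume form, and $\mu_1=\mu_2=0$ if and only if $\ell'=0$.

Near the origin, the translate of $Z_1$ has ideal $(g_1,g_2^2)$, where $(g_1,g_2)=(z_1,z_2)$ as ideals. Likewise the translate of $Z_2$ has ideal $(g_3,g_4^2)$, where $(g_3,g_4)=(z_3,z_4)$. After multiplying $g_1$ and $g_3$ by units, the generator is $[g_1,g_2^2]+[g_3,g_4^2]$. So $E_s$ is the pull-back of the bundle of Lemma~\ref{lem:null}(i) by $(g_1,g_2^2,g_3,g_4^2)$, and
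\begin{align*}
\Psi_0(E_s)&=\frac{\kappa}{\varepsilon}\bigl(2g_2\,dg_1\wedge dg_2+2\varepsilon g_4\,dg_3\wedge dg_4\bigr)^2\,[g_1,g_2^2,g_3,g_4^2]\\
&=8\kappa\,(dg_1\wedge dg_2)(dg_3\wedge dg_4)\,[g_1,g_2,g_3,g_4].
\end{align*}
The Jacobian matrix of $(g_1,\dots,g_4)$ at the origin is block diagonal, so the residue is $8\kappa\,p_{12}p_{34}$.

By Proposition~\ref{prop:conservation}, $\rho(E)/8\kappa$ is the class of the quadric
\begin{equation}\label{eq:rho}
p_{12}p_{34}-(p_{13}-\lambda_1p_{12})(p_{24}-\lambda_2p_{12})+\delta\,(p_{23}'-\mu_1p_{34})(p_{14}'-\mu_2p_{34}).
\end{equation}

\emph{Step 3: solving $\rho(E)=0$.}
The forms $p_{14}'$ and $p_{23}'$ are independent linear combinations of $p_{13},p_{14},p_{23},p_{24}$. So the coefficient of $p_{12}p_{34}$ in \eqref{eq:rho} is one, and $\rho(E)=0$ if and only if \eqref{eq:rho} is equal to \eqref{eq:plucker}. This means
\[
\ell=\ell'=0,\qquad\delta\,p_{14}'p_{23}'=p_{14}p_{23}.
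\]
By unique factorization, the tensors $z_1'\otimes z_4'$ and $z_2'\otimes z_3'$ are proportional to $z_1\otimes z_4$ and $z_2\otimes z_3$, in some order. In either case
\[
e_1+e_2=a_1\frac{z_4^2}{z_1^2z_2}+a_2\frac{z_2^2}{z_3z_4^2}+a_3\frac{z_3^2}{z_1z_2^2}+a_4\frac{z_1^2}{z_3^2z_4}
\]
with all $a_i\neq0$.

Order the variables as $z_1,z_4,z_2,z_3$. The exponents of these four monomials then form the circulant matrix with first row $(-2,2,-1,0)$, whose determinant is $25$. Hence a diagonal change of coordinates makes all the $a_i$ equal to one. The class $e_1+e_2$ determines $Z_1\cup Z_2$ as its annihilator, and so it determines $E$. This completes the proof.
\end{proof}

\end{document}
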